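# Separating random points by lines: a short proof and the exact order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Har-Peled and Jones proved that separating $n$ random points in the unit square requires $\Omega(n^{2/3}\log\log n/\log n)$ lines with high probability, and that $O(n^{2/3})$ lines suffice in expectation. We give a one-page proof that uses only the birthday bound and one union bound. It works in every fixed dimension and gives the stronger lower bound $\Omega(n^{2/3}/(\log n)^{1/3})$ in the plane. A separate argument shows that the new bound is tight.

## 1. Introduction

A family of hyperplanes *separates* a finite set $P\subset\mathbb R^d$ if every two points of $P$ lie strictly on opposite sides of some member of the family. Let $\operatorname{sep}(P)$ be the least size of such a family. After small translations, we may always assume that the hyperplanes avoid $P$.

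Fix $d\ge2$. Let $X_1,\dots,X_n$ be independent uniform points of $[0,1]^d$, and put
$$P=\{X_1,\dots,X_n\},\qquad S_n=\operatorname{sep}(P).$$
Throughout, $n$ is sufficiently large in terms of $d$, and implied constants may depend on $d$.

### Previous results

The main theorem of Har-Peled and Jones [HJ] states that
$$S_n=\Omega\!\left(n^{2/(d+1)}\,\frac{\log\log n}{\log n}\right)\ \text{with high probability},\qquad \mathbb E S_n=O\big(n^{2/(d+1)}\big).\tag{1}$$
Here "high probability" means that the failure probability is polynomially small. I know of no later improvement or simplification. (Their paper also contains results on algorithms and partitions, which are not treated here.)

The upper bound in (1) is easy. The lower bound, as proved in the arXiv version of [HJ] for $d=2$ and sketched there for $d>2$, uses an $n^{2/3}\times n^{2/3}$ grid and has three parts.

1. Occupancy estimates and Talagrand's inequality show that many grid squares contain two points.
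2. Chernoff bounds and a family of random bipartitions show that a fixed line meets few such squares.
3. A union bound is taken over the ways in which a line can cross the grid.

### What is new

Put
$$t=\left(\frac{n^2}{\ln n}\right)^{1/(d+1)}.$$

**Theorem 1.** *Let $m=\lfloor t/2\rfloor$. Then $\Pr[S_n\le m]\le n^{-m}$. The same holds for independent points from any one distribution on $\mathbb R^d$ that gives every hyperplane probability zero.*

Compared with (1), the lower bound is larger, the failure probability is smaller, and the distribution need not be uniform. The proof needs no grid, no close pairs of points and no concentration inequality.

In the plane the idea is as follows. A fixed set of $m$ lines has at most $m^2$ cells. By the birthday bound, it separates the sample with probability $e^{-\Omega(n^2/m^2)}$. Only $n^{2m}$ sets of lines need to be tried, so separation forces $m\ln n=\Omega(n^2/m^2)$.

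The logarithm produced by this union bound turns out to be the correct one.

**Theorem 2.** *We have $\mathbb E S_n=\Theta(t)$. Moreover, there is a constant $C_d$ such that $t/2\le S_n\le C_d\,t$ with probability tending to $1$.*

Thus the order in the plane is exactly $n^{2/3}/(\log n)^{1/3}$, and neither bound in (1) is tight.

Section 2 contains the entire proof of Theorem 1 and of (1). Section 3 is needed only for Theorem 2.

## 2. The short proof

We use the elementary fact that $m\ge2$ hyperplanes cut $\mathbb R^d$ into at most $\sum_{i=0}^d\binom mi\le m^d$ open cells [M, §6.1]. We also use the classical birthday bound, whose proof we include.

**Lemma 3.** *If $r$ balls are thrown independently into $K$ boxes, each according to the same distribution $(p_1,\dots,p_K)$, then they land in distinct boxes with probability at most $\exp\big(-\binom r2/K\big)$.*

*Proof.* We may assume $r\le K$. The probability is $r!\sum_{|I|=r}\prod_{i\in I}p_i$. As a function of two coordinates $p_i,p_j$, it has the form $A+B(p_i+p_j)+Cp_ip_j$ with $C\ge0$.

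If $p_i<1/K<p_j$, move these two numbers towards each other, keeping their sum fixed, until one of them equals $1/K$. This does not decrease the probability. After at most $K$ such steps the distribution is uniform, and the probability is $\prod_{i=0}^{r-1}(1-i/K)\le\exp\big(-\binom r2/K\big)$. ∎

**Proof of Theorem 1.** Almost surely, every $d+1$ points of $P$ are affinely independent.

*Pin the hyperplanes to sample points.* Suppose that $m$ hyperplanes separate $P$. As long as one of them contains fewer than $d$ points of $P$, rotate it, keeping those points on it, until it first meets a further point of $P$. The axis of rotation is any $(d-2)$-flat in the hyperplane that contains those points; in the plane it is a single point.

No point crosses a hyperplane during this process. At the end, each hyperplane is spanned by $d$ sample points and contains no others. The sample points that lie on none of the hyperplanes are still in distinct cells.

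*Take a union bound.* There are at most $n^{dm}$ ways to choose, for each of the $m$ hyperplanes, the indices of the $d$ points that span it. Fix one choice, and fix $r=n-dm$ indices that it does not use.

Condition on the spanning points. The arrangement is now fixed and has at most $m^d$ cells, while the $r$ other points are still independent and identically distributed. By Lemma 3, they lie in distinct cells with probability at most $\exp\big(-\binom r2/m^d\big)$. Therefore
$$\Pr[S_n\le m]\le n^{dm}\exp\left(-\binom{n-dm}{2}\Big/m^d\right).$$

Since $m=o(n)$, we have $\binom{n-dm}2\ge\frac38n^2$. Since $m\le t/2$, we have $n^2/m^d\ge2^{d+1}m\ln n$. Finally, $\frac38\cdot2^{d+1}\ge d+1$. Hence the right side is at most $n^{dm}\,n^{-(d+1)m}=n^{-m}$. ∎

**The upper bound in (1).** This is the argument of [HJ]. Cut the cube into $N^d$ equal cubes with $d(N-1)$ hyperplanes, and add one hyperplane for each pair of points that share a cube. This gives $\mathbb E S_n\le dN+\binom n2N^{-d}$. Now take $N=\lceil n^{2/(d+1)}\rceil$. ∎

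This completes the proof of the theorem of Har-Peled and Jones, in every dimension.

**Credit.** Pinning lines to input points is standard, and [HJ] use it in their approximation algorithm. A union bound over the sample points that define an object is the sample compression argument of Littlestone and Warmuth [LW]. Papageorgiou et al. [PN+, Theorem 2] apply the birthday bound to hyperplanes chosen independently of the points.

## 3. The new bound is tight

A grid with about $t$ divisions in each direction leaves on the order of $t\ln n$ pairs unseparated. We must therefore separate about $\ln n$ pairs with each additional hyperplane. We do this by covering the midpoints of the pairs with thin strips.

We use the Efron–Stein inequality in the following form [BLM, Theorem 3.1]. If $F$ and $F_1,\dots,F_M$ are bounded functions of $M$ independent random variables, and $F_i$ does not depend on the $i$th variable, then
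$$\operatorname{Var}F\le\sum_{i=1}^M\mathbb E(F-F_i)^2.\tag{2}$$

### 3.1 Covering random points by bands

Write $\|s\|$ for the distance from $s$ to the nearest integer. For $0<w<1$, a *band of width $w$* is a set
$$B(a,b)=\{(x,y)\in[0,1]^2:\ \|y-ax-b\|\le w/2\},\qquad a\in[0,\tfrac12],\ b\in[0,1].$$
Every vertical section of a band has length $w$, so the band has area $w$. Each of its points is within vertical distance $w/2$ of one of the three lines $y=ax+b+i$, where $i\in\{-1,0,1\}$.

**Lemma 4.** *Let $w>0$ be smaller than a suitable absolute constant, and put $\ell=\ln(1/w)$. Let $\tau$ be the least number of bands of width $w$ that cover $M$ independent uniform points of $[0,1]^2$. Then, for every $M\ge0$,*
$$f(M):=\mathbb E\tau\le16\sqrt{\frac{M}{w\ell}}.$$

The proof plants $k$ of the points in one band and shows that this changes $\mathbb E\tau$ by at most $1$. Comparing planted and unplanted models is a known technique [AC, MNSZ], as is combining a second moment with concentration [F].

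*Proof.* We use induction on $M$. Put $u=\sqrt{Mw\ell}$. If $u\le2$, the claim follows from $\tau\le M$. If $M\ge\ell/w$, it follows from $\tau\le\lceil1/w\rceil$, using horizontal bands. So assume $u>2$ and $M<\ell/w$, and put $k=\lfloor u/2\rfloor$. Then
$$1\le k\le M,\qquad k\ge u/4,\qquad \theta:=k^2/M\le w\ell/4.$$

*Planting.* Choose a band $B=B(a,b)$ and a $k$-subset $I\subseteq\{1,\dots,M\}$, with $a,b,I$ uniform and independent. Given these, draw independent points $z_1,\dots,z_M$, where $z_i$ is uniform in $B$ if $i\in I$ and uniform in the square otherwise. With respect to the uniform model, this planted model has density
$$Z(z_1,\dots,z_M)=\mathbb E_{B,I}\prod_{i\in I}\frac{\mathbf 1_B(z_i)}{w}.$$
In the planted model one band covers $k$ of the points, and the others are independent and uniform. Thus $\mathbb E[\tau Z]\le1+f(M-k)$. Since $\mathbb EZ=1$, the Cauchy–Schwarz inequality gives
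$$f(M)=\mathbb E[\tau Z]-\operatorname{Cov}(\tau,Z)\le f(M-k)+1+\sqrt{\operatorname{Var}\tau\cdot\operatorname{Var}Z}.\tag{3}$$
Deleting a point changes $\tau$ by at most $1$, so (2) gives $\operatorname{Var}\tau\le M<\ell/w$.

*The variance of $Z$.* Let $(B',I')$ be an independent copy of $(B,I)$, with $B'=B(a',b')$. Put
$$\rho=\operatorname{area}(B\cap B')/w^2,\qquad J=|I\cap I'|.$$
These two variables are independent. Integrating over the points gives $\mathbb EZ^2=\mathbb E\rho^J$, with $0^0=1$.

For fixed $a$, each point of the square lies in $B$ with probability $w$. Hence $\mathbb E[\rho\mid a,a']=1$.

A point $(x,y)\in B\cap B'$ satisfies $\|(a-a')x+b-b'\|\le w$. As $|a-a'|<1$, this restricts $x$ to a set of measure at most $2w/|a-a'|$. Together with $\operatorname{area}(B)=w$, this yields
$$\rho\le\min\{1/w,\ 2/|a-a'|\}.$$
The density of $|a-a'|$ is at most $4$. Bounding one factor of $\rho^2$ by the last display and using $\mathbb E[\rho\mid a,a']=1$ for the other, we get
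$$\mathbb E\rho^2\le4\int_0^{1/2}\min\{1/w,\ 2/s\}\,ds=8(1+\ell-\ln4)\le8\ell.$$
Consequently $\mathbb E\rho^j\le8\ell w^{2-j}$ for $j\ge2$, while $\mathbb E\rho^j=1$ for $j=0,1$. Also,
$$\Pr[J=j]\le\binom kj\left(\frac kM\right)^j\le\frac{\theta^j}{j!}.$$
It follows that
$$\operatorname{Var}Z=\sum_{j\ge2}\Pr[J=j]\,(\mathbb E\rho^j-1)\le8\ell\sum_{j\ge2}\frac{\theta^jw^{2-j}}{j!}\le8\ell\,\theta^2e^{\theta/w}\le\tfrac12\ell^3w^{7/4}.$$

*The induction step.* For small $w$ we now have $\operatorname{Var}\tau\cdot\operatorname{Var}Z\le\frac12\ell^4w^{3/4}\le1$. By (3), the induction hypothesis, and $\sqrt{M-k}\le\sqrt M-k/(2\sqrt M)$,
$$f(M)\le2+16\sqrt{\frac{M-k}{w\ell}}\le2+16\sqrt{\frac M{w\ell}}-\frac{8k}u\le16\sqrt{\frac M{w\ell}}.\qquad∎$$

### 3.2 Proof of Theorem 2

The lower bounds follow from Theorem 1. For the upper bounds, put $N=\lceil t\rceil$, so that
$$n^2/N^d\le N\ln n,\qquad N\le n^{2/3},\qquad \ln N=\Theta(\ln n).\tag{4}$$
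Cut $[0,1]^d$ into $N^d$ equal cubes with fewer than $dN$ hyperplanes.

Let $\Pi$ be a Poisson process of intensity $2n$ in $[0,1]^d$. It has at least $n$ points with probability at least $1/2$. Since $\operatorname{sep}$ is monotone, $\mathbb ES_n\le2\,\mathbb E\operatorname{sep}(\Pi)$. We first show that $\mathbb E\operatorname{sep}(\Pi)=O(N)$. Only points in a common cube remain to be separated.

**Cubes with at least three points.** A cube with $s\ge3$ points needs at most $\binom s2\le3\binom s3$ further hyperplanes. By (4), the expected total is at most
$$3N^d\cdot\frac{(2n/N^d)^3}{6}=O\!\left(\frac{(N\ln n)^2}{n}\right)=o(N).$$

**Cubes with exactly two points.** By symmetry between the first two coordinates, and at the cost of a factor $2$, it suffices to treat the pairs $\{p,q\}$ with $|p_1-q_1|\le|p_2-q_2|$. For $j\ge2$ put $w_j=2^{-j}/N$. Say that such a pair has *class $j$* if
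$$2w_j<|p_2-q_2|\le4w_j.$$
Almost surely every such pair has a class.

Let $z$ be the midpoint of a class-$j$ pair, and suppose that $(z_1,z_2)$ lies in a band $B(a,b)$ of width $w_j$. Then one of the three functions $h(x)=x_2-ax_1-b-i$, $i\in\{-1,0,1\}$, satisfies $|h(z)|\le w_j/2$. On the other hand,
$$|h(p)-h(q)|\ge\tfrac12|p_2-q_2|>w_j.$$
Since $h(z)$ is the average of $h(p)$ and $h(q)$, these two values have strictly opposite signs. So three hyperplanes separate all class-$j$ pairs whose projected midpoints lie in a given band.

To apply Lemma 4, we compare the midpoints with a uniform sample. The difference $p-q$ of a class-$j$ pair lies in a box of volume $V_j=(8w_j)^2(2/N)^{d-2}$. Put
$$\beta_j=2n^2V_j=O(4^{-j}N\ln n).$$
Let $A$ be a measurable subset of a grid cube $Q$. The map $(p,q)\mapsto\big(\frac{p+q}2,\,p-q\big)$ preserves volume. Hence the probability that $\Pi\cap Q$ is a class-$j$ pair with midpoint in $A$ is at most
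$$\tfrac12(2n)^2\,V_j\operatorname{vol}(A)=\beta_j\operatorname{vol}(A).$$

Now let $\Pi_j$ be a Poisson process of intensity $2\beta_j$ in $[0,1]^d$. The probability that $\Pi_j\cap Q$ is a single point, lying in $A$, is
$$2\beta_j\,e^{-2\beta_j/N^d}\operatorname{vol}(A)\ge\beta_j\operatorname{vol}(A),$$
because $\beta_j/N^d\to0$ uniformly in $j$.

Both processes are independent from cube to cube. We can therefore couple them so that the class-$j$ midpoints form a subset of $\Pi_j$. Explicitly, if a point of $\Pi_j$ is alone in its cube, keep it with probability equal to the ratio of the two densities just compared, and discard all other points.

The projection of $\Pi_j$ to the first two coordinates consists of a Poisson number, with mean $2\beta_j$, of independent uniform points. By Lemma 4, Jensen's inequality and (4), the expected number of hyperplanes needed for class $j$ is at most
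$$3\cdot16\sqrt{\frac{2\beta_j}{w_j\ln(1/w_j)}}=O\!\left(\sqrt{\frac{4^{-j}N\ln n\cdot2^jN}{\ln N}}\right)=O(2^{-j/2}N).$$
Summing over $j\ge2$ gives $O(N)$. This proves $\mathbb ES_n=O(t)$.

**Concentration.** Return to the sample $P$. Let $T$ be the least number of hyperplanes that separate all pairs of $P$ lying in a common grid cube. Then $T\le S_n\le T+dN$.

Let $T_i$ be the same quantity for $P\setminus\{X_i\}$. An optimal family for $T_i$, shifted slightly to avoid $P$, leaves $X_i$ unseparated from at most one other point of its cube. Thus $0\le T-T_i\le1$, and $T=T_i$ if $X_i$ is alone in its cube. By (2) and (4),
$$\operatorname{Var}T\le n\cdot n/N^d\le N\ln n.$$
Chebyshev's inequality now gives
$$\Pr\big[S_n>\mathbb ES_n+(d+1)N\big]\le\Pr[T>\mathbb ET+N]\le\frac{\ln n}{N}\to0.\qquad∎$$
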